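\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}{\noindent{\bf Proof\ }}{\hfill$\Box$\medskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\alg}{{\rm alg}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\DCF}{{\rm DCF}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Automorphism Groups of Differentially Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the groups $G$ that are automorphism groups of differentially closed fields of characteristic 0, and show that each occurs $2^\kappa$ times in every infinite cardinality $\kappa\ge |G|$. In particular, there are rigid differentially closed fields of every infinite cardinality, and differentially closed fields with exactly two automorphisms.
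\end{abstract}

\section{Introduction}

The aim of this paper is to decide which groups are automorphism groups of differentially closed fields of characteristic 0 ($\DCF_0$). Marker \cite{marker} showed that the trivial group occurs. He built $2^{\aleph_0}$ countable rigid models, and $2^\kappa$ rigid models of cardinality $\kappa$ whenever $\kappa=\aleph_\kappa$. He asked whether there is a rigid model of cardinality $\aleph_1$, and whether there is a model with exactly two automorphisms (see also \cite{miller}). Positive answers to both questions, in ZFC, are special cases of our main result.

\begin{Theorem}\label{main}
The following are equivalent for a group $G$.

i) $G\cong\Aut(K)$ for some $K\models\DCF_0$.

ii) $G$ has a torsion-free subgroup $G^+$ of index at most $2$ such that the centralizer in $G^+$ of each involution of $G$ is left-orderable.

iii) For every infinite cardinal $\kappa\ge|G|$ there are $2^\kappa$ non-isomorphic differentially closed fields of cardinality $\kappa$ with automorphism group isomorphic to $G$.
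\end{Theorem}

The restrictions in ii) have nothing to do with the derivation. Marker used the Artin--Schreier Theorem to rule out automorphisms of finite order greater than 2, and the same argument gives a little more.

\begin{Proposition}\label{necessary}
A group $G$ that acts faithfully on an algebraically closed field $k$ of characteristic $0$ satisfies ii).
\end{Proposition}
\begin{Proof}
Let $G^+$ be the stabilizer of $i=\sqrt{-1}$. It has index at most 2. If $\tau\ne1$ has finite order, then by Artin--Schreier its fixed field $R$ is real closed and $k=R(i)$. So $\tau\notin G^+$, and $G^+$ is torsion-free. The centralizer of $\tau$ in $G^+$ acts faithfully on $R$ and preserves its ordering. A group of automorphisms of a linear order is left-orderable.
\end{Proof}

For the converse we show that every group satisfying ii) acts faithfully on an algebraically closed field, and then apply the following theorem. Automorphism groups carry the topology of pointwise convergence.

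\begin{Theorem}\label{relative}
Let $k$ be an algebraically closed differential field, let $G$ be a closed subgroup of $\Aut(k)$, and let $\kappa\ge|k|$. There are $2^\kappa$ non-isomorphic differentially closed fields $K\supseteq k$ of cardinality $\kappa$ such that every automorphism of $K$ preserves $k$ and restriction to $k$ is an isomorphism of topological groups $\Aut(K)\to G$.
\end{Theorem}

When the group is trivial we can also exclude embeddings.

\begin{Theorem}\label{embeddings}
For every infinite cardinal $\kappa$ there is a family of $2^\kappa$ differentially closed fields of cardinality $\kappa$ such that the only embeddings between members of the family are the identity maps.
\end{Theorem}

\noindent{\bf Remarks}
\begin{itemize}
\item Every torsion-free group occurs in Theorem \ref{main}, as does the infinite dihedral group. The group $\Z/2\Z\times H$ occurs if and only if $H$ is left-orderable. For comparison, every group is the automorphism group of some field \cite{fk}.

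\item By Theorem \ref{relative}, every differential field has a rigid differentially closed extension of the same cardinality.

\item Marker also asked whether the fixed field of a model with two automorphisms must be a closed ordered differential field, and whether a real closed differential field $R$ with $R(i)\models\DCF_0$ must be one. Corollary \ref{codf} answers both questions negatively.
\end{itemize}

Like \cite{marker}, and the earlier codings in \cite{hs} and \cite{mm}, we store information in the dimensions of pairwise orthogonal strongly minimal sets. We use the trivial sets of Freitag and Scanlon \cite{fs}, which Marker suggested as an alternative to Manin kernels. His constructions give each element of the field its own invariant, and this is what limits the cardinality. We use dimensions only to make countably many subsets of the field recognizable. The other new point is to carry a group action through the construction.

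In \S2 we collect what we need about these strongly minimal sets. In \S3 we prove Theorem \ref{embeddings} as a warm up, and then Theorem \ref{relative}. In \S4 we construct the group actions that complete the proof of Theorem \ref{main}. Our references for stability theory and differential fields are \cite{pillay} and \cite{mmp}.

\section{Preliminaries}

All fields have characteristic 0, and differential fields have one derivation. We regard them as subfields of a monster model of $\DCF_0$. The model theoretic algebraic closure of $c$ over $k$ is $k\gen c^\alg$, and independence over $k$ is algebraic independence over $k$ of the differential fields generated.

If $f\in k\{Y\}$ is irreducible of order $n\geq1$, a {\em generic solution} of $f$ is a zero $y$ with $y,\dots,y^{(n-1)}$ algebraically independent over $k$. Generic solutions of $f$ all have the same type over $k$, and every non-algebraic isolated 1-type arises in this way. Every consistent formula over $k$ belongs to an isolated type over $k$.

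For non-constant $y$ let
$$\chi(y)=\Big({y''\over y'}\Big)'-{1\over2}\Big({y''\over y'}\Big)^2+{y^2-1968y+2654208\over 2y^2(y-1728)^2}\,(y')^2,$$
and let $X_a=\{y: y'\ne0,\ \chi(y)=a\}$. We write $X_a(k)$ for $X_a\cap k$. The equation $\chi(y)=0$ is the differential equation of the $j$-function.

Non-constant elements $y$ and $z$ are {\em Hecke equivalent}, written $y\sim z$, if $\Phi_N(y,z)=0$ for some modular polynomial $\Phi_N$. The Hecke class of $y$ is an infinite subset of $\Q(y)^\alg$. Each $X_a$ is a union of Hecke classes, because $\chi(j(\psi))$ is the Schwarzian derivative of $\psi$, which is invariant under M\"obius transformations. For algebraically closed $k$ and $a\in k$, let $d_k(a)$ be the number of Hecke classes in $X_a(k)$.

\begin{Theorem}[Freitag--Scanlon]\label{FS}
i) Each $X_a$ is strongly minimal.

ii) Let $k$ be a differential field and let $y_1,\dots,y_n\notin k^\alg$ be non-constant and pairwise Hecke inequivalent, with each $\chi(y_l)\in k$. Then the $3n$ elements $y_l,y_l',y_l''$ are algebraically independent over $k$.
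\end{Theorem}

Part i), and part ii) for a single $X_a$, are Proposition 5.2 of \cite{fs}. The general case of ii) follows from the orthogonality of $X_a$ and $X_b$ for $a\neq b$, which is proved in \S5.2 of \cite{fs}.

The next lemma is a form of a standard property of trivial types.

\begin{Lemma}\label{amalgam}
Let $L_1$ and $L_2$ be algebraically closed differential fields, independent over a common algebraically closed differential subfield $k$. If $a\in L_2$, then $X_a((L_1L_2)^\alg)\subseteq L_1\cup L_2$.
\end{Lemma}
\begin{Proof}
Let $y\in X_a((L_1L_2)^\alg)\setminus L_2$, and choose a finite tuple $e$ from $L_1$ with $y\in L_2(e)^\alg$. Let $(M_n,y_n)$, $n<\omega$, be conjugates of $(L_2,y)$ over $L_1$ that are independent over $L_1$. Then $L_1,M_0,M_1,\dots$ are independent over $k$. Let $B$ be the compositum of the $M_n$. Each $y_n$ is independent from $B$ over $M_n$ and is not in $M_n$, so $y_n\notin B^\alg$. Also $\chi(y_n)\in B$.

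All the $y_n$ lie in $B(e)^\alg$, so they are algebraically dependent over $B$. By Theorem \ref{FS} ii), $y_m\sim y_n$ for some $m\ne n$. These two elements are interalgebraic and independent over $L_1$, so they lie in $L_1$. Hence $y\in L_1$.
\end{Proof}

\begin{Lemma}\label{preserve}
Let $k$ be an algebraically closed differential field and $a\in k$. Let $L$ be the algebraic closure of the differential field generated over $k$ by an independent family of elements $c$, each satisfying one of the following:

a) $c'\in k$;

b) $c\in X_b$ for some $b\in k$ with $b\ne a$;

c) $\tp(c/k)$ is isolated and $X_a(k)\ne\emptyset$.

\noindent Then $X_a(L)=X_a(k)$.
\end{Lemma}
\begin{Proof}
By Lemma \ref{amalgam} and induction we may assume $L=k\gen c^\alg$ with $c\notin k$. Suppose $y\in X_a(L)\setminus k$. In case a), $L$ has transcendence degree 1 over $k$. In case b), it has transcendence degree 3 and $y\not\sim c$. Both contradict Theorem \ref{FS} ii).

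In case c), $\tp(y/k)$ is isolated, since $y$ is algebraic over $k\gen c$. An isolating formula defines an infinite subset of $X_a$ disjoint from $X_a(k)$. But $X_a(k)$ contains a Hecke class and so is infinite. This contradicts strong minimality.
\end{Proof}

We also need a supply of sets $X_t$ that start out empty.

\begin{Lemma}\label{empty}
If $k$ is an algebraically closed differential field, $t\notin k$ and $t'\in k$, then $X_t(k(t)^\alg)=\emptyset$.
\end{Lemma}
\begin{Proof}
Embed $k(t)^\alg$ in the field of Puiseux series in $1/t$ over $k$. The derivation
$$\sum c_qt^q\mapsto\sum \big(c_q't^q+qt'c_qt^{q-1}\big)$$
extends that of $k(t)$, and hence that of $k(t)^\alg$. It does not increase the degree in $t$. So the ring $\mathcal O$ of series of degree at most 0 is closed under the derivation and contains every logarithmic derivative.

If $y'\ne0$, then $y''/y'$, $y'/y$ and $y'/(y-1728)$ are in $\mathcal O$. The last term of $\chi(y)$ is a quadratic form over $\Q$ in $y'/y$ and $y'/(y-1728)$. Thus $\chi(y)\in\mathcal O$, while $t\notin\mathcal O$.
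\end{Proof}

\section{Constructing differentially closed fields with prescribed automorphisms}

Let $G$ be a topological group. A {\em $G$-field} is an algebraically closed differential field on which $G$ acts by automorphisms in such a way that every element has an open stabilizer.

Our two constructions have the same outline. Fix an infinite cardinal $\kappa$. By a theorem of Vop\v enka, Pultr and Hedrl\'\i n \cite{vph}, there is a relation $E\subseteq\kappa\times\kappa$ such that the identity is the only map $\kappa\to\kappa$ sending pairs in $E$ to pairs in $E$. For each $Z\subseteq\kappa$ we will build one chain $K_0\subset K_1\subset\dots$ of $G$-fields of cardinality $\kappa$, with union $K$. It will come with distinct elements $w_\alpha\in K_0$ for $\alpha<\kappa$, and elements $u_n\in K_{n+1}\setminus K_n$, all fixed by $G$. Note that $u_n$ is transcendental over $K_n$.

Let $(O_{n,\alpha}:\alpha<\kappa)$ list the $G$-orbits on $(K_n)^{n+1}$, with repetitions allowed. Define $G$-invariant sets
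$$A_1=\{w_\alpha:\alpha\in Z\},\quad A_2=\{w_\alpha:\alpha\notin Z\},\quad A_3=\{w_\alpha+w_\beta u_0:(\alpha,\beta)\in E\},$$
and, for $n\geq0$, let $A_{3n+4}=K_n$, $A_{3n+5}=\{u_n\}$ and
$$A_{3n+6}=\Big\{w_\alpha+\sum_{l=1}^{n+1}b_lu_n^l:\alpha<\kappa,\ (b_1,\dots,b_{n+1})\in O_{n,\alpha}\Big\}.$$

\begin{Lemma}\label{pin}
Suppose $K$ and $K^*$ are obtained in this way from $Z$ and $Z^*$, and $\sigma:K\to K^*$ is a field embedding with $\sigma(A_m)\subseteq A_m^*$ for all $m$. Then $Z=Z^*$, so $K=K^*$, and on each finite subset of $K$ the map $\sigma$ agrees with an element of $G$.
\end{Lemma}
\begin{Proof}
We have $\sigma(u_n)=u_n^*$, and $\sigma(w_\alpha)=w^*_{\pi(\alpha)}$ for some $\pi:\kappa\to\kappa$. If $(\alpha,\beta)\in E$, then $w^*_{\pi(\alpha)}+w^*_{\pi(\beta)}u_0^*\in A_3^*$. Comparing coefficients gives $(\pi(\alpha),\pi(\beta))\in E$. So $\pi$ is the identity, and $A_1$ and $A_2$ show that $Z=Z^*$.

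If $(b_1,\dots,b_{n+1})\in O_{n,\alpha}$, then each $\sigma(b_l)\in K_n$ and $w_\alpha+\sum\sigma(b_l)u_n^l\in A_{3n+6}$. Comparing coefficients again, $(\sigma(b_1),\dots,\sigma(b_{n+1}))\in O_{n,\alpha}$. Every finite subset of $K$ is contained in such a tuple for large $n$.
\end{Proof}

At stage $n$ we pass from $K_n$ to $K_{n+1}$ in three steps.
\begin{enumerate}
\item Adjoin $u_n$.
\item {\em Code} each $A_m$ with $m\le 3n+6$ that has not yet been coded, so that it can be recognized in $K$.
\item Adjoin a solution of each consistent formula in one variable over $K_n$.
\end{enumerate}
By the Tarski--Vaught test, step 3 guarantees that $K\models\DCF_0$.

\subsection*{Warm up}

We prove Theorem \ref{embeddings}. Here $G$ is trivial. As we go along, some elements will be {\em marked}. We refine $(K_n)$ to a continuous well-ordered chain that starts at $\Q^\alg$, in which the successor of $k$ is $k\gen c^\alg$ for an element $c$ of one of three kinds:

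a) $c'\in k$;

b) $c\in X_b$ for a marked $b\in k$;

c) $\tp(c/k)$ is isolated.

\noindent In particular, every element of $K$ will be differentially algebraic over $\Q$.

The $w_\alpha$ and $u_n$ are new constants, which are of kind a). For step 3 we treat the formulas one at a time, using elements of kind c). To code $A_m$, do the following for each $b\in A_m$ in turn. Adjoin a new element $t$ with $t'=b$, mark $t$ and $t+m$, and adjoin $\aleph_0$ independent generic elements of each of $X_t$ and $X_{t+m}$. The elements $t$ used in the whole construction are algebraically independent over $\Q$. Therefore
\begin{equation}\label{code1}
A_m=\{t':t\in K,\text{ and both $t$ and $t+m$ are marked}\}.
\end{equation}

\begin{Lemma}\label{marked}
An element $a\in K$ is marked if and only if $X_a(K)$ has infinite transcendence degree over $\Q$.
\end{Lemma}
\begin{Proof}
One direction is clear. Suppose $a$ is not marked, and let $L$ be the first field in the chain that contains $a$. We first show that $X_a(L)$ has finite transcendence degree. If $L=\Q^\alg$, it is empty. Otherwise $L=k\gen c^\alg$ with $a\notin k$. By superstability there is $k_0\subseteq k$, the algebraic closure of a finitely generated differential field, such that $L_0=k_0\gen c^\alg$ contains $a$ and is independent from $k$ over $k_0$. Since $a\notin k$, no element of $X_a$ lies in $k$. By Lemma \ref{amalgam}, $X_a(L)\subseteq L_0$, and $L_0$ has finite transcendence degree.

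By Lemma \ref{preserve}, a later extension in the chain can add points to $X_a$ only if it is of kind c) and $X_a$ has no points so far. This happens at most once. That extension has finite transcendence degree, so by Theorem \ref{FS} ii) it adds only finitely many Hecke classes.
\end{Proof}

Let $\sigma:K\to K^*$ be an embedding between two of our fields. It maps $X_a(K)$ into $X_{\sigma(a)}(K^*)$, so by Lemma \ref{marked} it sends marked elements to marked elements. By (\ref{code1}), $\sigma(A_m)\subseteq A_m^*$ for all $m$. By Lemma \ref{pin}, $Z=Z^*$ and $\sigma$ is the identity. This proves Theorem \ref{embeddings}.

\subsection*{The general case}

When $G$ is non-trivial we must adjoin whole orbits of solutions and then extend the action to the algebraic closure. A group action on a field need not extend to its algebraic closure. We avoid this problem by expanding the solutions in power series. Power series are used in a related way in \cite{lst} to construct differentially large fields.

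A {\em pointed equation} over $k$ is a pair $(f,p)$, where $f\in k\{Y\}$ is irreducible of some order $n\ge1$ and $p=(p_0,\dots,p_n)\in k^{n+1}$ satisfies
$$f(p)=0,\qquad {\partial f\over\partial Y^{(n)}}(p)\ne0.$$
Here $f$ is read as an ordinary polynomial in $n+1$ variables. If $k$ is algebraically closed, every such $f$ has such a point $p$, by the Nullstellensatz.

\begin{Lemma}\label{extend}
Let $k$ be a $G$-field and $I$ a $G$-invariant set of pointed equations over $k$. There is a $G$-field $L=k\gen{y_e:e\in I}^\alg$ extending $k$, with $|L|=|k|$, such that $y_{(f,p)}$ is a generic solution of $f$, the $y_e$ are independent over $k$, and $gy_e=y_{ge}$ for all $g\in G$.
\end{Lemma}
\begin{Proof}
Ignore the derivation for the moment. Let $F$ be an algebraically closed field on which $G$ acts with open stabilizers. Let $P_s(F)$ be the union of the fields $F_0((s^{1/n}))$, where $n\geq 1$ and $F_0\subseteq F$ is finitely generated. By the Newton--Puiseux theorem, every finite extension of $F_0((s))$ embeds in some $F_1((s^{1/n}))$ with $F_1/F_0$ finite. So $P_s(F)$ is algebraically closed. The group $G$ acts on it coefficientwise, again with open stabilizers.

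Let $F=P_\xi(k)$. A pair $(e,l)\in I\times\omega$ can be described, equivariantly, by a finite sequence from $k$: list $l$, the order, the point, and the coefficients of the equation with respect to a fixed enumeration of the monomials. Sending a sequence $(c_0,\dots,c_{r-1})$ to $c_0+\dots+c_{r-1}\xi^{r-1}+\xi^r$ gives an equivariant injection $b:I\times\omega\to F^\times$.

For $b\in F^\times$ let $\lambda_b=\log(1-bs)\in s\,\Q(b)[[s]]$. Then $d\lambda_b/ds=1/(s-b^{-1})$. Ostrowski's theorem \cite{kolchin} says that if antiderivatives in $F((s))$ of elements of $F(s)$ are algebraically dependent over $F(s)$, then a non-trivial $F$-linear combination of them lies in $F(s)$. Taking residues, we see that the $\lambda_b$ are algebraically independent over $F$.

For $e=(f,p)\in I$ of order $n_e$, put
$$y_{e,l}=p_l+\lambda_{b(e,l)}\qquad(l<n_e).$$
By Hensel's lemma, $f(y_{e,0},\dots,y_{e,n_e-1},Y)$ has a unique root $y_{e,n_e}$ in $p_{n_e}+sF[[s]]$, and this root lies in $P_s(F)$. We have $gy_{e,l}=y_{ge,l}$ for all $l\le n_e$; for $l=n_e$ this follows from uniqueness.

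Let $L$ be the algebraic closure of $k(y_{e,l}:e\in I,\ l<n_e)$ in $P_s(F)$. It is $G$-invariant, and these generators form a transcendence basis of $L$ over $k$. So there is a unique derivation $\delta$ of $L$ that extends the derivation of $k$ and satisfies $\delta y_{e,l}=y_{e,l+1}$ for $l<n_e$. For $g\in G$, the derivation $g\delta g^{-1}$ has the same properties, and so equals $\delta$. Thus $L$ is a $G$-field, and the elements $y_e=y_{e,0}$ are as required.
\end{Proof}

Clearing denominators in $\chi(Y)-a$ gives an irreducible differential polynomial $f_a$ of order 3, of degree 1 in $Y'''$, whose generic solutions lie in $X_a$. It has a unique zero $p_a$ of the form $(1,1,0,*)$, and $(f_a,p_a)$ is a pointed equation. The map $a\mapsto(f_a,p_a)$ is equivariant.

\begin{Lemma}\label{code}
Let $k$ be a $G$-field, $A\subseteq k$ a $G$-invariant set, and $m\ge1$. There are a $G$-field $L\supseteq k$ with $|L|=|k|$, and elements $t_b\in L\setminus k$ for $b\in A$, such that
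$$t_b'=b,\qquad gt_b=t_{gb},\qquad d_L(t_b)=m,$$
and $X_a(L)=X_a(k)$ for all $a\in k$.
\end{Lemma}
\begin{Proof}
Apply Lemma \ref{extend} to the pointed equations $(Y'-b,(0,b))$ for $b\in A$. This gives $L_0=k(t_b:b\in A)^\alg$. By Lemma \ref{empty}, applied over $k(t_c:c\ne b)^\alg$, we have $d_{L_0}(t_b)=0$.

Obtain $L_{l+1}$ from $L_l$ by applying Lemma \ref{extend} to $\{(f_{t_b},p_{t_b}):b\in A\}$. By Theorem \ref{FS} ii) and a count of transcendence degrees, each element of $X_{t_b}(L_{l+1})\setminus L_l$ is Hecke equivalent to one of the solutions just adjoined. This must be the one in $X_{t_b}$. So $d_{L_l}(t_b)=l$, and we take $L=L_m$. The last assertion follows from cases a) and b) of Lemma \ref{preserve}.
\end{Proof}

We can now prove Theorem \ref{relative}. The given field $k$ is a $G$-field. During the construction we keep a $G$-invariant set of {\em frozen} elements. At the start, $0$ is frozen if $X_0(k)\ne\emptyset$, and nothing else is frozen.

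Applying Lemma \ref{extend} to the single pointed equation $(Y',(0,0))$ adjoins a new constant fixed by $G$. Do this $\kappa$ times, taking unions at limits, to obtain $K_0\supseteq k$ and the $w_\alpha$. Stage $n$ is as follows.
\begin{enumerate}
\item Adjoin one more fixed constant $u_n$.
\item Code each of the required sets $A_m$ by applying Lemma \ref{code} to $A_m$ and $m$, and then freeze the new elements $t_b$. Call the resulting field $L$.
\item Obtain $K_{n+1}$ by applying Lemma \ref{extend} to the following $G$-invariant set of pointed equations over $L$: all $(f,p)$ such that the generic solutions of $f$ have isolated type over $L$, and all $(f_a,p_a)$ such that $a\in L$ is not frozen.
\end{enumerate}
Every isolated 1-type over $L$ is realized in $K_{n+1}$, so $K\models\DCF_0$.

When an element $a$ is frozen, $X_a$ already has a point. By Lemmas \ref{preserve} and \ref{code}, it never acquires another. If $a$ is never frozen, then $X_a$ acquires a new Hecke class at every sufficiently late stage, so $d_K(a)$ is infinite. Hence
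\begin{equation}\label{code2}
A_m=\{t':t\in K^\times,\ d_K(t)=m\}.
\end{equation}
Any isomorphism between two of our fields therefore satisfies the hypothesis of Lemma \ref{pin}. In particular, different sets $Z$ give non-isomorphic fields.

Let $\sigma\in\Aut(K)$. By Lemma \ref{pin}, both $\sigma$ and $\sigma^{-1}$ agree with elements of $G$ on finite sets. So $\sigma(k)=k$ and, since $G$ is closed, $\sigma|k$ is some $g\in G$. We claim that $\sigma(b)=gb$ for all $b\in K$. The stabilizer of $b$ in $G$ is open, so it contains the pointwise stabilizer of a finite set $D\subset k$. Choose $h\in G$ that agrees with $\sigma$ on $D\cup\{b\}$. Then $g^{-1}h$ fixes $D$ pointwise, and hence fixes $b$. So $\sigma(b)=hb=gb$.

Thus restriction to $k$ is inverse to the homomorphism $G\to\Aut(K)$ given by the action. Restriction is continuous, and so is its inverse, because stabilizers are open. This proves Theorem \ref{relative}. We note for later use that
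\begin{equation}\label{zero}
\text{if } X_0(k)\ne\emptyset,\text{ then } X_0(K)=X_0(k).
\end{equation}

\section{Constructing group actions}

There are no derivations in this section until its final paragraph. Let $(x_g:g\in G)$ be indeterminates and let $\Omega=\Q(x_g:g\in G)^\alg$.

\begin{Proposition}\label{action}
If $G$ satisfies condition ii) of Theorem \ref{main}, then $G$ acts on $\Omega$ with $gx_h=x_{gh}$.
\end{Proposition}

We will define the action by induction on the number of variables on which an element depends. For finite $S\subseteq G$ write $x_S=(x_g:g\in S)$ and $\Omega_S=\Q(x_S)^\alg$. Let $F_0=\Q^\alg(x_g:g\in G)$, and let $F_n$ be the compositum of $F_0$ and all $\Omega_S$ with $|S|\le n$. Then $\Omega=\bigcup F_n$.

For $S\neq\emptyset$, let $B_S$ be the compositum of $\Q(x_S)$ and all $\Omega_T$ with $T\subsetneq S$. Thus $B_S\subseteq F_{|S|-1}$, and $\Omega_S$ is an algebraic closure of $B_S$.

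The following lemma is an instance of the uniqueness of independent systems over a model of a stable theory, which goes back to Shelah (see \cite{hrushovski}). We include a direct proof, by a specialization argument like the one in \cite{ch}, \S1.9.

\begin{Lemma}\label{glue}
Let $\phi:F_n\to\Lambda$ be a field embedding. Suppose that for each $S$ of size $n+1$ we are given an embedding $\phi_S:\Omega_S\to\Lambda$ that agrees with $\phi$ on $B_S$. Then $\phi$ and the $\phi_S$ have a unique common extension to $F_{n+1}$.
\end{Lemma}
\begin{Proof}
Fix $S$ of size $n+1$, and let $N$ be the compositum of $F_0$ and all $\Omega_T$ with $T\not\supseteq S$. We claim that $\Omega_S\cap N=B_S$.

Let $z\in\Omega_S\cap N$. Write $z=P/Q$ with $P,Q\in\Q^\alg[x_S,x_U,z_1,\dots,z_r]$, where $U$ is finite and disjoint from $S$, and $z_l\in\Omega_{T_l}$ with $S\not\subseteq T_l\subseteq S\cup U$. After clearing denominators we may assume that $z_l$ is integral over $\Q[x_{T_l}]$. The domain $D=\Omega_S[x_U,z_1,\dots,z_r]$ is then integral over the polynomial ring $\Omega_S[x_U]$. So the ideal $QD$ contains a non-zero $h\in\Omega_S[x_U]$.

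Choose $q\in\Q^U$ with $h(q)\ne0$. By integrality, evaluation at $q$ extends to an $\Omega_S$-algebra homomorphism $\pi:D\to\Omega_S$, and $\pi(Q)\ne0$. Each $\pi(z_l)$ is integral over $\Q[x_{T_l\cap S}]$, and so lies in $B_S$. Hence $z=\pi(z)=\pi(P)/\pi(Q)\in B_S$, as claimed.

Since $\Omega_S/B_S$ is Galois, it follows that $\Omega_S$ and $N$ are linearly disjoint over $B_S$. Suppose we have extended $\phi$ to the compositum $M$ of $F_n$ and some of the other fields $\Omega_T$ with $|T|=n+1$. Then $B_S\subseteq M\subseteq N$, so $M\Omega_S=M\otimes_{B_S}\Omega_S$ and we can extend further by $\phi_S$. Existence follows by transfinite induction, and uniqueness is clear.
\end{Proof}

Now assume ii). Let $G$ act on $F_0$ by $gx_h=x_{gh}$, with $G^+$ acting trivially on $\Q^\alg$ and the other elements acting on it by complex conjugation. For an involution $\tau$, let $C_\tau$ be its centralizer in $G$ and let $C_\tau^+=C_\tau\cap G^+$. Since $\tau\notin G^+$, we have $C_\tau=\gen\tau\times C_\tau^+$. In particular $\tau$ is the only involution in $C_\tau$.

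\begin{Lemma}\label{real}
For each involution $\tau$, the action of $C_\tau$ on $F_0$ extends to an algebraic closure $\Lambda_\tau$ of $F_0$.
\end{Lemma}
\begin{Proof}
Let $V$ consist of the elements $x_g+x_{\tau g}$ and $i(x_g-x_{\tau g})$ for $g\in G^+$. They are algebraically independent and fixed by $\tau$, and $F_0=R_0(i)$, where $R_0=(\Q^\alg\cap\R)(V)$.

The left-orderable group $C_\tau^+$ permutes $V$ freely. So it preserves a linear order on $V$: order the set of orbits arbitrarily, and order each orbit as a copy of $C_\tau^+$. Order the monomials in $V$ lexicographically, and call a polynomial positive if its leading coefficient is positive. This gives a $C_\tau^+$-invariant ordering of $R_0$. The action of $C_\tau^+$ therefore extends uniquely to the real closure $R$ of $R_0$. Let $\Lambda_\tau=R(i)$, with $C_\tau^+$ fixing $i$ and $\tau$ acting as conjugation over $R$.
\end{Proof}

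We can now prove Proposition \ref{action}. Let $J$ be a set of representatives for the conjugacy classes of involutions in $G$. By induction on $n$ we construct
\begin{enumerate}
\item an action of $G$ on $F_n$, and
\item for each $\tau\in J$, a $C_\tau$-equivariant embedding $e_\tau:F_n\to\Lambda_\tau$ over $F_0$,
\end{enumerate}
each extending the one before. For $n=0$ the maps $e_\tau$ are the inclusions. Suppose we have reached $n$. If $|T|\le n$, then $g\Omega_T=\Omega_{gT}$, since $\Omega_T$ consists of the elements algebraic over $\Q(x_T)$. Hence $gB_S=B_{gS}$ whenever $|S|=n+1$.

\medskip\noindent{\em Extending the action.}
The stabilizer in $G$ of a non-empty finite subset of $G$ is finite. It meets $G^+$ trivially, so it has order at most 2. Thus in each $G$-orbit of sets of size $n+1$ we can choose a representative $S$ whose stabilizer $H$ is either trivial or generated by some $\tau\in J$.

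In the second case, extend $e_\tau|B_S$ to an embedding $e_S:\Omega_S\to\Lambda_\tau$. Its image is the algebraic closure of $\Q(x_S)$ in $\Lambda_\tau$, which is $\tau$-invariant. Let $\tau$ act on $\Omega_S$ as $e_S^{-1}\tau e_S$. In both cases we now have an action of $H$ on $\Omega_S$ that extends its action on $B_S$.

Choose representatives $r$ for $G/H$, including $1$, and isomorphisms $\theta_r:\Omega_S\to\Omega_{rS}$ extending $r|B_S$, with $\theta_1$ the identity. Given $g\in G$, write $gr=r_1h$, where $r_1$ is a representative and $h\in H$. Define $g$ on $\Omega_{rS}$ to be
$$\theta_{r_1}\,h\,\theta_r^{-1}:\Omega_{rS}\to\Omega_{grS}.$$
This agrees with $g$ on $B_{rS}$, and the definition respects multiplication in $G$. By Lemma \ref{glue}, these maps combine with the action on $F_n$ to give an action on $F_{n+1}$.

\medskip\noindent{\em Extending the embeddings.}
Fix $\tau\in J$. In each $C_\tau$-orbit of sets of size $n+1$ we want a member $S$, and an embedding $e_S:\Omega_S\to\Lambda_\tau$ that extends $e_\tau|B_S$ and commutes with the stabilizer of $S$ in $C_\tau$. If the stabilizers in the orbit are trivial, any choice will do.

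Otherwise, let $S_1$ be a member of the orbit. Its stabilizer in $G$ is $\gen\tau$. Write $S_1=gS$, where $S$ is the representative of its $G$-orbit chosen above. The stabilizer of $S$ is generated by $g^{-1}\tau g$, so $g^{-1}\tau g\in J$. Hence $g^{-1}\tau g=\tau$ and $g\in C_\tau$. Thus $S$ belongs to our $C_\tau$-orbit, and the embedding $e_S$ chosen above commutes with $\tau$ by construction.

For $c\in C_\tau$, map $\Omega_{cS}$ into $\Lambda_\tau$ by $cz\mapsto c\,e_S(z)$. This is well defined and agrees with $e_\tau$ on $B_{cS}$. Lemma \ref{glue} gives a common extension to $F_{n+1}$. It is $C_\tau$-equivariant, because it is so on a set of generators. This completes the induction, and the union of the actions proves Proposition \ref{action}.

\medskip
Theorem \ref{main} now follows. Clearly iii) implies i), and i) implies ii) by Proposition \ref{necessary}. Assume ii), and give $\Omega$ the zero derivation. The stabilizer of $x_1$ in $G$ is trivial, so Proposition \ref{action} realizes $G$ as a discrete, and hence closed, subgroup of $\Aut(\Omega)$. Since $|\Omega|=|G|+\aleph_0$, Theorem \ref{relative} gives iii).

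\section{Remarks and Questions}

Singer's theory CODF of closed ordered differential fields \cite{singer} is the model completion of the theory of ordered differential fields. If $R\models{\rm CODF}$, then $R(i)\models\DCF_0$. The converse fails.

\begin{Corollary}\label{codf}
There is a countable real closed differential field $R$ such that $R(i)$ is differentially closed and has exactly two automorphisms, but $R$ is not a model of {\rm CODF}.
\end{Corollary}
\begin{Proof}
Let $y_1,y_2$ be independent generic elements of $X_0$ over $\Q^\alg$. The differential field $F=\Q(i)\gen{y_1,y_2}$ has an involution $\tau$ with $\tau(i)=-i$ and $\tau(y_1)=y_2$. Its fixed field is the purely transcendental extension of $\Q$ generated by $y_1^{(l)}+y_2^{(l)}$ and $i(y_1^{(l)}-y_2^{(l)})$ for $l\le2$, and so is formally real. Taking a real closure, we extend $\tau$ to an involution of $k=F^\alg$. This commutes with the derivation, since derivations extend uniquely to algebraic extensions.

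By Theorem \ref{FS} ii), $X_0(k)$ consists of the Hecke classes of $y_1$ and $y_2$, and $\tau$ interchanges them. Theorem \ref{relative} and (\ref{zero}) give a countable $K\models\DCF_0$ with $\Aut(K)=\{1,\tau\}$ and $X_0(K)=X_0(k)$. The fixed field $R$ of $\tau$ is real closed, $K=R(i)$, and $X_0(R)=\emptyset$.

Adjoining a generic element of $X_0$ to $R$ gives a purely transcendental extension, to which the ordering of $R$ extends. So $R$ is not existentially closed as an ordered differential field.
\end{Proof}

Theorem \ref{relative}, applied with the zero derivation, also settles the topological version of our problem. The automorphism groups of differentially closed fields of cardinality $\kappa$ are, as topological groups, exactly the closed subgroups of the automorphism groups of algebraically closed fields of cardinality at most $\kappa$. For example, ${\rm Gal}(\Q^\alg/\Q)$ is the automorphism group of a countable differentially closed field.

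If $\Aut(K)$ is compact, then $K$ is algebraic over the fixed field, and $\Aut(K)$ is the absolute Galois group of that field. So the compact groups that occur are exactly the absolute Galois groups of fields of characteristic 0. An intrinsic description in the style of Theorem \ref{main} would have to include a characterization of these groups.

\medskip\noindent{\bf Question} 1) Is there some $R\models{\rm CODF}$ such that $R(i)$ has exactly two automorphisms?

\medskip\noindent{\bf Question} 2) For which groups $G$ in Theorem \ref{main} can we also arrange, in every infinite cardinality $\kappa\geq|G|$, that each embedding $K\to K$ is an automorphism? Theorem \ref{embeddings} shows that the trivial group is one.

\end{document}
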